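# Horseshoe chaos down to the parametric threshold in a pair of coupled nonlinear resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two coupled nonlinear resonators under a weak parametric drive. Their amplitude equations are known to be chaotic near a hypersurface in parameter space on which a Šilnikov orbit exists. We replace the Šilnikov equality by explicit inequalities, and prove that a topological horseshoe exists on the resulting open set. Wherever the known orbit occurs, every larger ratio of drive to weak damping also gives chaos. The proof extends to the original, unaveraged equations of motion, in a regime where the single-pulse Šilnikov condition is never satisfied. There we find an explicit band of chaotic drive frequencies for every drive above the linear parametric threshold. Below that threshold all motion decays, so the threshold for chaos is asymptotically sharp.

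## I. INTRODUCTION

Chaotic motion has been observed in coupled nanomechanical beams [1] and in single micromechanical resonators driven by two tones [2,3]. In the two-tone case the Melnikov method yields an inequality for the drive needed to produce chaos. Less is known about a pair of resonators with a single parametric tone, described by the model of Lifshitz and Cross [4],

$$
\ddot u_n+u_n+u_n^3-\frac{1}{2Q}(\dot u_{n-1}-2\dot u_n+\dot u_{n+1})+\frac12(D+H\cos\omega_pt)(u_{n-1}-2u_n+u_{n+1})=0, \tag{1}
$$

with $n=1,2$ and $u_0=u_3=0$. Here $Q$ is the quality factor, $D$ the coupling, and $H$ the drive amplitude.

Kenig, Tsarin, and Lifshitz (KTL) [5] applied the method of Kovačič and Wiggins [6] to the amplitude equations of this model. They found a Šilnikov orbit when the damping-to-drive ratio $b$ takes one explicit value $b_0$ and a phase condition holds. Coupled SQUIDs have since been treated similarly [7]. Multi-pulse methods [8–10] supply further Šilnikov orbits, each again on a hypersurface in parameter space.

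Two questions remain. First, an equality gives chaos only in an unspecified neighborhood of $b_0$. Second, KTL find their orbits for normal-mode frequency ratios $\delta\gtrsim1.5$, while the averaging behind the amplitude equations is controlled only as $\delta\to1$. Their result therefore does not establish chaos in Eq. (1) itself.

Here we address both questions with a mechanism that needs no homoclinic orbit in the damped system. A fast homoclinic excursion, or *pulse*, raises the energy of a slow pendulum-like oscillation. Damping removes this energy over many slow turns, and another pulse follows. We show that the number of turns between pulses can be prescribed at will within a wide range.

For the equations of KTL this gives chaos for all $0<b\le b_0$, and somewhat beyond. For Eq. (1) it gives chaos when

$$
\theta_*-\sin\theta_*\cos\theta_*+\arctan\sqrt{r^2-1}<\sqrt{r^2-1}\,\cos^2\theta_*, \tag{2}
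$$

where $r=HQ/\omega_p>1$ and $\theta_*\in(0,\pi/2)$ is defined by $\omega_p^2=4+2D\tan^2\theta_*$. The coupling may lie anywhere in the range $Q^{-1}\ll D\le Q^{-a}$, for any fixed $0<a<1$. Inequality (2) has solutions for every $r>1$, and $r=1$ is the lowest threshold of linear parametric instability.

By a *horseshoe on $p$ symbols* we mean a topological one [11]: a compact invariant set on which a return map is semiconjugate to the full two-sided shift on $p$ symbols. We do not claim that this set is hyperbolic or attracting.

Several ingredients are borrowed. The resonance scaling and the Melnikov calculation follow Refs. [5,6]. Orbits that alternate pulses with slow segments appear in Kaper and Kovačič [9], and symbolic dynamics for fast–slow systems in Gedeon *et al.* [12]. Our final step uses stretching along paths [11,13]. The new elements are the open criterion, its proof over the long damping time scale, and the resulting threshold for Eq. (1).

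In Sec. II we reduce Eq. (1) to amplitude equations with a controlled remainder. In Secs. III and IV we find the pulses and their energy balance. Section V treats the slow motion, Sec. VI constructs the horseshoe, and Sec. VII returns to the physical parameters.

## II. NORMAL MODE AMPLITUDE EQUATIONS

With $u_{1,2}=v_1\pm v_2$, Eq. (1) becomes

$$
\ddot v_j+\frac{k_j}{2Q}\dot v_j+\Big(\omega_j^2-\frac{k_jH}{2}\cos\omega_pt\Big)v_j+\partial_jU=0, \tag{3}
$$

where $(k_1,k_2)=(1,3)$, $\omega_j^2=1-k_jD/2$, and $U=\frac14(v_1^4+v_2^4)+\frac32v_1^2v_2^2$.

Let $A$ be the complex amplitude of the mode that is excited between pulses, and $B$ that of the other mode. The amplitude equations for $X=(A,B)$ are

$$
\frac{dX}{dT}=i\frac{\partial\mathcal H_0}{\partial\bar X}+\xi G_0(X), \tag{4}
$$

where

$$
\mathcal H_0=-\alpha|A|^2+(\nu-\alpha)|B|^2+\frac\alpha2|A|^4+\frac1{2\alpha}|B|^4+2|A|^2|B|^2+\operatorname{Re}(\bar A^2B^2),
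$$

$$
G_0=\big(\gamma_A(r\bar A-A),\ \gamma_B(r_B\bar B-B)\big),\qquad \alpha,\gamma_A,\gamma_B>0.
$$

Equations (5) of KTL take this form after a rescaling and a phase shift of $\pi/4$. In their notation, with $I^r=\Omega/4\delta$, one has $\alpha=\delta$, $\nu=\Omega_1/I^r$, $(\gamma_A,\gamma_B)=(3,1)$, $r=1/b$, $r_B=r/\delta$, and $\xi=\hat\gamma/8I^r$. Taking the in-phase mode as $A$ gives instead $\alpha=1/\delta$, $\nu<0$, and $(\gamma_A,\gamma_B)=(1,3)$.

To reach Eq. (1) we need a larger class of systems,

$$
\frac{dX}{dT}=i\frac{\partial\mathcal H}{\partial\bar X}+\xi G(X)+R(X,T),\qquad |X|\le2. \tag{5}
$$

We call such a smooth system *$\mu$-admissible* if the following hold.

- $0<\xi\le\mu^2$, and $\mathcal H,G$ are within $\mu$ of $\mathcal H_0,G_0$ in the $C^4$ norm.
- $\mathcal H$ is real and invariant under $X\to e^{i\vartheta}X$.
- Each of the three terms commutes with $A\to-A$ and with $B\to-B$.
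- $R$ is periodic in $T$, and its $C^1$ norm in $X$ is at most $\xi^2$.

**Lemma 1.** *Set $\omega=\omega_p/2$ and*

$$
\epsilon=\omega^2-\omega_1^2,\qquad \nu=-\frac D\epsilon,\qquad \xi=\frac{\omega}{2Q\epsilon},\qquad r=\frac{HQ}{\omega_p},\qquad T=\frac{\epsilon t}{2\omega}.
$$

*Fix an integer $m$. If $\nu,r,\xi$ are bounded and $\epsilon>0$ is small, a time-periodic change of variables takes Eq. (1) to the form (5), with the stated symmetries. The reference parameters are $\alpha=1$, $(\gamma_A,\gamma_B)=(1,3)$, and $r_B=r$. Moreover, $\mathcal H-\mathcal H_0$ and $G-G_0$ are $O(\epsilon)$ in $C^4$, and $R=O(\epsilon^m)$ in $C^1$.*

*Proof.* For $z_j=\sqrt{3/(4\epsilon)}\,(v_j-i\dot v_j/\omega)$, Eq. (3) reads exactly

$$
\frac{dz_j}{dT}=i\frac{\partial}{\partial\bar z_j}\Big[\frac{2\omega^2}{\epsilon}|z|^2+\mathcal P(z)\Big]-2i\xi k_j\big(\operatorname{Im}z_j+2r\cos\omega_pt\,\operatorname{Re}z_j\big),
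$$

where $\mathcal P=-2(\operatorname{Re}z_1)^2+2(\nu-1)(\operatorname{Re}z_2)^2+\frac{16}3U(\operatorname{Re}z)$. The average of $\mathcal P$ over a common phase rotation is $\mathcal H_0$.

Apply $m$ steps of Hamiltonian averaging [14] to the bracket. This symplectic change of variables is $O(\epsilon)$-close to the identity. It replaces $\mathcal P$ by a rotation-invariant $\mathcal H=\mathcal H_0+O(\epsilon)$ and a remainder $O(\epsilon^m)$.

Now set $z=Xe^{i(\omega t-\pi/4)}$. The large term disappears, and the terms proportional to $\xi$ have time average $\xi[G_0+O(\epsilon)]$. An oscillating term of size $\xi\epsilon^j$ and zero mean is removed by a substitution $X\to X+\xi\epsilon^{j+1}Y(X,\omega t)$. This creates only terms of size $\xi\epsilon^{j+1}$, whose mean we absorb into $\xi G$. After $m$ such steps we obtain Eq. (5). Every step commutes with the two sign changes. ∎

## III. HOMOCLINIC ORBITS OF THE UNPERTURBED EQUATIONS

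In Secs. III–VI a dot denotes $d/dT$. We use the canonical variables

$$
N=|A|^2+|B|^2,\qquad \phi=\arg A,\qquad \zeta=Be^{-i\phi}=\sqrt n\,e^{i\theta},
$$

and write $\mathcal H=h(N)+K(\zeta,N)$, where $K$ is even in $\zeta$ and vanishes at $\zeta=0$. The Hamiltonian part of Eq. (5) conserves both $N$ and $K$.

For $\mathcal H_0$ we have $h_0'(N)=\alpha(N-1)$, so $N=1$, $\zeta=0$ is a circle of fixed points. Define

$$
\sigma=\tfrac12(\alpha+\alpha^{-1}),\qquad \cos2\theta_*=\alpha-2-\nu.
$$

We assume throughout that $0<\theta_*<\pi/2$ and $\cos2\theta_*\ne\sigma-2$. At $N=1$,

$$
K_0=n\big[\cos2\theta-\cos2\theta_*-n(\cos2\theta+2-\sigma)\big],\qquad \partial_NK_0=n(\cos2\theta+2-\alpha).
$$

Thus $\zeta=0$ is a saddle, with eigenvalues $\pm\lambda=\pm\sin2\theta_*$. It has two homoclinic loops, related by $\zeta\to-\zeta$. These are the pulses. Setting $K_0=0$ in $\dot\theta=\partial_nK_0$ and $\dot\phi=\partial_NK_0$ gives

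$$
n=\frac{\cos2\theta-\cos2\theta_*}{\cos2\theta+2-\sigma},\qquad \dot\theta=\cos2\theta_*-\cos2\theta,\qquad \frac{d\phi}{d\theta}=-\frac{\cos2\theta+2-\alpha}{\cos2\theta+2-\sigma}. \tag{6}
$$

If $\cos2\theta_*>\sigma-2$, then $\theta$ runs from $\theta_*$ to $-\theta_*$. Otherwise it runs from $\theta_*$ to $\pi-\theta_*$. In both cases $n$ stays below 1, and the pulse shifts $\phi$ by an amount $\Delta\phi=\int d\phi$.

## IV. ENERGY BALANCE ALONG A PULSE

The Melnikov function of a pulse that starts at the phase $\phi$ is $M(\phi)=\int\nabla\mathcal H_0\cdot G_0\,dT$.

The drive is generated by the Hamiltonian $\mathcal H_1=-\operatorname{Im}(\gamma_ArA^2+\gamma_Br_BB^2)$. Its contribution to $M$ is minus the change of $\mathcal H_1$ along the pulse, that is, $\gamma_Ar[\sin2(\phi+\Delta\phi)-\sin2\phi]$.

The damping reduces the actions $1-n$ and $n$, whose conjugate angles are $\phi$ and $\phi+\theta$. It contributes $-2\int[\gamma_A(1-n)\,d\phi+\gamma_Bn\,(d\phi+d\theta)]$. Hence

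$$
M(\phi)=W-\big[V(\phi+\Delta\phi)-V(\phi)\big], \tag{7}
$$

where

$$
V(\phi)=\gamma_A(2\phi-r\sin2\phi),\qquad W=2\int n\,\big[(\gamma_A-\gamma_B)\,d\phi-\gamma_B\,d\theta\big]. \tag{8}
$$

By Eq. (6), $W$ and $\Delta\phi$ are elementary integrals that do not depend on $r$.

Let $r>1$ and $S=\sqrt{r^2-1}$. The potential $V$ has a minimum at $\phi_c=\frac12\arctan S$ and a maximum at $\phi_s=-\phi_c$. We call $(\phi_s,\phi_m)$ the *well*, where $\phi_m$ is the first point to the right of $\phi_c$ with $V(\phi_m)=V(\phi_s)$. We have

$$
V(\phi_c+\varphi)-V(\phi_c)=2\gamma_A\big(\varphi-\sin\varphi\cos\varphi+S\sin^2\varphi\big). \tag{9}
$$

This increases on $0\le\varphi\le\pi/2$. At $\varphi=\pi/2$ it exceeds the depth of the well, which is $2\gamma_A(S-\arctan S)$. So for $0<\varphi<\pi/2$, the point $\phi_c+\varphi$ lies in the well exactly when

$$
\frac{\varphi-\sin\varphi\cos\varphi+\arctan S}{S}<\cos^2\varphi. \tag{10}
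$$

The left side decreases with $S$. Measured from $\phi_c$, the well therefore widens on both sides as $r$ grows.

Our criterion for chaos is the following open condition.

> **(C)** $W>0$, and $M$ has a simple zero $\phi_-$ such that both $\phi_-$ and $\phi_+=\phi_-+\Delta\phi$ lie in the well.

The Šilnikov condition of KTL is the special case $\phi_-=\phi_c$.

## V. DYNAMICS NEAR RESONANCE

Consider a $\mu$-admissible system. Let $N_r=1+O(\mu)$ be the zero of $h'$, and put $\eta=\sqrt\xi\le\mu$ and $N=N_r+\eta\rho$. For bounded $\rho$, and $n$ bounded away from 1, the symmetries give

$$
\begin{aligned}
\dot\zeta&=i\,\partial K/\partial\bar\zeta+O(\xi|\zeta|), &\qquad \dot\rho&=-\eta V'(\phi)+O(\eta\mu+\eta n),\\
\dot K&=\xi\nabla K\cdot G+O(\xi^2n)=O(\xi n), &\qquad \dot\phi&=\eta\alpha\rho+\partial_NK+O(\eta\mu),
\end{aligned} \tag{11}
$$

with $\partial_NK=O(n)$. Between pulses, $(\rho,\phi)$ thus moves nearly as a pendulum in the slow time $\eta T$, with energy

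$$
E_0=\tfrac12\alpha\rho^2+V(\phi).
$$

By Eq. (7), a pulse that starts at $\phi_-$ raises $E_0$ by $W$.

Let $J(e)=\oint\rho\,d\phi$ be the area enclosed by the pendulum orbit of energy $e$ in the well. Its period is $J'(e)>0$. Define $\Lambda$, up to a constant, by $\Lambda'(e)=1/[2\gamma_AJ(e)]$. This function is increasing and strictly concave.

Assume (C). Since $V(\phi_-)+W=V(\phi_+)<V(\phi_s)$, we can fix energies with

$$
V(\phi_-)<e_0<e_1<e_2,\qquad e_2+W<e_3<V(\phi_s).
$$

Let $\mathscr A$ be the annulus $e_0\le E_0\le e_3$ in the well. Let $\psi$ (mod 1) be the pendulum's angle variable on $\mathscr A$, with $\psi=0$ on the segment $\phi=\phi_-$, $\rho>0$. Equations (11) give

$$
\dot\psi=\eta/J'(E_0)+O(\eta\mu+n). \tag{12}
$$

The next lemma controls the motion over $O(1/\eta)$ turns.

**Lemma 2.** *While $(\rho,\phi)\in\mathscr A$, the change of $\Lambda(E_0)+\eta\psi$ over a time $L$ is $O\big(\mu+\mu\xi L+\int n\,dT\big)$.*

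*Proof.* On the plane $B=0$, and without $R$, write $\dot N=\xi g_1(N,\phi)$ and $\dot\phi=h'(N)+\xi g_2(N,\phi)$. The quantity $\partial_Ng_1+\partial_\phi g_2$ is the divergence of $G$ in this plane, which equals $-2\gamma_A+O(\mu)$. Define

$$
E=\frac{h(N)-h(N_r)}{\xi}+V(\phi_c)-\int_{\phi_c}^{\phi}g_1(N_r,\varphi)\,d\varphi+\int_{N_r}^{N}g_2(N',\phi)\,dN'.
$$

Then $E=E_0+O(\mu)$, and $E$ has a bounded gradient in $(\rho,\phi)$. Along the planar flow,

$$
\dot E=(h'+\xi g_2)\int_{N_r}^N(\partial_Ng_1+\partial_\phi g_2)\,dN'=-2\gamma_A\alpha\xi\rho^2+O(\xi\mu).
$$

Restoring $B$ and $R$ adds $O(n+\eta^3)$. With Eq. (12) we get

$$
\frac{d}{dT}\big[\Lambda(E)+\eta\psi\big]=\xi\Big[\frac1{J'(E_0)}-\frac{\alpha\rho^2}{J(E_0)}\Big]+O(\xi\mu+n).
$$

The integral of $\alpha\rho^2$ over one pendulum period is $J$, so the bracket on the right has zero mean on each pendulum orbit. It is therefore the derivative, along the pendulum flow, of a smooth function $Y$ on $\mathscr A$. It follows that $\Lambda(E)+\eta\psi-\eta Y$ has derivative $O(\xi\mu+n)$. Integration completes the proof. ∎

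Next we consider the transverse motion. Choose linear coordinates $(x,y)$ in the $\zeta$ plane so that the quadratic part of $K_0$ at $N=1$ is $xy$, with $x$ the unstable direction. In the *box* $|x|,|y|\le d$, and for bounded $\rho$,

$$
\dot x=\lambda x+O(\mu+d^2)|\zeta|,\qquad \dot y=-\lambda y+O(\mu+d^2)|\zeta|,\qquad K=xy+O(\mu+d^2)\,n.
$$

For small $d$ and $\mu$, trajectories can leave the box only through the faces $|x|=d$, and they do so transversally. Here and below, $c$, $C$, and the constants in $O(\cdot)$ are independent of the small parameters.

**Lemma 3.** *Suppose that a trajectory stays in the box for a time $L$.*

*(a) We have $\int n\,dT\le Cd^2$, and $K$ varies by at most $C\xi d^2$.*

*(b) Throughout the stay, $|K|\le Cd^2(\xi+1/L)$.*

*(c) If it enters at $|y|=d>|x|$ and leaves without $K$ vanishing, then the sign of $x$ at exit is the sign of $Ky$ at entry.*

*Proof.* The function $q=x^2-y^2$ satisfies $\dot q\ge\lambda(x^2+y^2)$ and $|q|\le d^2$. This bounds $\int n\,dT$, and $\dot K=O(\xi n)$ gives the rest of (a).

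At some instant $n\le Cd^2/L$. Since $|K|\le Cn$, (b) follows from (a).

In case (c), $q$ changes sign exactly once. Before that instant $y\ne0$, and after it $x\neq0$. At that instant $|x|=|y|\ne0$, so $K$ has the sign of $xy$. ∎

## VI. CONSTRUCTION OF THE HORSESHOE

Because $\Lambda$ is strictly concave, $\ell(e)=\Lambda(e+W)-\Lambda(e)$ is positive and strictly decreasing. Fix numbers with

$$
\ell(e_2)<\ell_1<\ell_2<\ell_3<\ell(e_1),
$$

and call an integer $k$ *allowed* if $\ell_1\le\eta k\le\ell_2$.

We now choose $\kappa>0$ small, then $d$ much smaller, and finally $\mu$ much smaller still. Our section is

$$
\Sigma=\{|x|=d,\ |y|\le d,\ |K|\le\xi d,\ e_1\le E_0\le e_2,\ |\psi|\le\kappa\}.
$$

Its points also carry a starting time, taken modulo the period of $R$. A *crossing path* is a continuous path in $\Sigma$ that joins the sides $\psi=-\kappa$ and $\psi=\kappa$. Such paths exist, because $K=0$ can be solved for $y$ on either face $x=\pm d$.

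**Lemma 4.** *A trajectory that starts on $\Sigma$ at $(\rho,\phi)$ re-enters the box after a time bounded in terms of $d$. It enters transversally, with $|x|<d/2$, through a face $|y|=d$ determined by the initial sign of $x$. At entry,*

$$
\rho'=\rho+O(d),\qquad \phi'=\phi+\Delta\phi+O(d),\qquad K'=\xi\,[M(\phi)+O(d)].
$$

*Proof.* Fix $d$ and let $\mu\to0$. Then $N\to1$ and $K\to0$, so the initial point approaches an unperturbed pulse. By continuous dependence, the trajectory converges uniformly to the part of that pulse outside the box.

By Eq. (11), $\dot K/\xi$ converges to $\nabla K_0\cdot G_0$. This equals the Melnikov integrand, because $h_0'(1)=0$. Both this integrand and $\dot\phi$ are $O(n)$ along the pulse, so the two tails inside the box contribute $O(d^2)$. The initial value of $K/\xi$ is at most $d$ in magnitude. ∎

At entry we therefore have $E_0=e+W+O(\kappa+d)$, where $e\in[e_1,e_2]$ is the initial energy. Since $\phi_+\ne\phi_-$, the entry point is away from the segment $\psi=0$. We take $\psi\in(0,1)$ there, and continue $\psi$ as a real variable.

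For allowed $k$, let $\Sigma_{k,\pm}$ consist of the points of $\Sigma$ whose trajectories next leave the box through $x=\pm d$, with $|\psi-k|\le\kappa$ at exit and $\eta\psi<\ell_3$ during the stay.

**Lemma 5.** *The sets $\Sigma_{k,\pm}$ are compact and disjoint, and the exit map sends each of them continuously into $\Sigma$ in a time at most $C/\xi$. For each such set, every crossing path has a subpath in that set whose image is again a crossing path.*

*Proof.* *Step 1: the stay in the box.* Follow a trajectory from entry until it leaves the box or $\eta\psi$ reaches $\ell_3$. As long as it remains in $\mathscr A$, Eq. (12) and Lemma 3(a) bound the advance of $\psi$ over any interval of length $L$:

$$
c\eta L-Cd^2\le\psi(T+L)-\psi(T)\le C\eta L+Cd^2. \tag{13}
$$

The elapsed time is thus at most $C/\xi$, and Lemma 2 gives

$$
\Lambda(E_0)=\Lambda(e+W)-\eta\psi+O(\kappa+d). \tag{14}
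$$

Since $\ell_3<\ell(e_1)$, this keeps $E_0$ strictly between $e_0$ and $e_3$. The trajectory therefore cannot leave $\mathscr A$, and Eqs. (13) and (14) hold throughout.

If $\eta\psi$ reaches $\ell_1/2$, the stay has lasted at least $c/\xi$. Lemma 3(b) then gives

$$
|K|\le C\xi d^2<\xi d \tag{15}
$$

during the whole stay.

*Step 2: the return to $\Sigma$.* For allowed $k$ and $e\in[e_1,e_2]$,

$$
\Lambda(e_1)<\Lambda(e_1+W)-\ell_2\le\Lambda(e+W)-\eta k\le\Lambda(e_2+W)-\ell_1<\Lambda(e_2).
$$

The strict inequalities have fixed margins. By Eqs. (14) and (15), points of $\Sigma_{k,\pm}$ exit in $\Sigma$.

On their trajectories Eq. (13) gives $\eta\psi\le\ell_2+O(\eta)$, which is uniformly below $\ell_3$. Compactness and continuity then follow from the bounded exit time and the transversality of the exit. Disjointness holds because $\kappa<1/2$.

*Step 3: the ends of a crossing path.* The zero $\phi_-$ is simple, so $M$ has opposite signs on the two sides of $\Sigma$, with $|M|\ge c\kappa$ there. By Lemma 4, the two ends of a crossing path enter the same face of the box with opposite signs of $K$, and with $|K|\ge c\kappa\xi/2$.

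This contradicts Eq. (15) unless both leave before $\eta\psi$ reaches $\ell_1/2$. By Lemma 3(a) and (c), they leave through opposite faces.

*Step 4: shooting.* Parametrize the path by $s\in[0,1]$. Let $O_\pm$ be the sets of $s$ for which the trajectory leaves through $x=\pm d$, with $\eta\psi<\ell_3$ up to and including the exit. These sets are relatively open and disjoint, and each contains one endpoint.

Fix a sign, and move from the endpoint in the corresponding set to the first value $s_*$ outside that set. By openness, $s_*$ belongs to neither set. On its trajectory, therefore, $\eta\psi$ reaches $\ell_3$ no later than the exit.

Nearby trajectories reach $\eta\psi>(\ell_2+\ell_3)/2$ inside the box. By Eq. (13), $\psi$ can afterwards decrease by at most $Cd^2$. So as $s$ moves toward $s_*$, the exit value of $\psi$ varies continuously from below $\ell_1/(2\eta)$ to above $\ell_2/\eta+\kappa$.

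For each allowed $k$, there is then a closed subinterval on which this value runs from $k-\kappa$ to $k+\kappa$ without leaving that range. This is the required subpath. ∎

Iterating Lemma 5 shows that every finite word in the symbols $(k,\pm)$ is the itinerary of some trajectory. By compactness, so is every two-sided sequence. The symbol is locally constant on $\bigcup\Sigma_{k,\pm}$, so the itinerary map is a continuous semiconjugacy onto the full shift.

There are at least $c/\eta$ symbols, and the return time is at most $C/\xi$. By Abramov's formula [15], the entropy of a suspended invariant measure is the entropy of the return map divided by the mean return time. Together with the variational principle, this completes the proof of the following result.

**Theorem 1.** *If (C) holds, there are $\mu,c>0$ such that every $\mu$-admissible system has a horseshoe on at least $c\,\xi^{-1/2}$ symbols. Its topological entropy per unit of $T$ is at least $c\,\xi\ln(1/\xi)$. In particular, this holds for the amplitude equations (4) for all sufficiently small $\xi$.*

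## VII. CONDITIONS FOR CHAOS IN THE PHYSICAL PARAMETERS

We first return to the Šilnikov orbits of KTL.

**Corollary.** *Suppose that their conditions hold at $b=b_0$, namely that $M(\phi_c)=0$, $\Delta\phi\ne0$, and $\phi_c+\Delta\phi$ lies in the well. Then there is $b_1>b_0$ such that, for every $b\in(0,b_1)$, the amplitude equations have a horseshoe for all sufficiently small $\xi$.*

*Proof.* At $b_0$ we have $W=V(\phi_c+\Delta\phi)-V(\phi_c)>0$ and $M'(\phi_c)=-V'(\phi_c+\Delta\phi)\ne0$. So (C) holds at and near $b_0$.

Now let $b<b_0$, so that $r$ is larger. The point $\phi_c+\Delta\phi$ remains in the widened well, and Eq. (9) gives $M(\phi_c)<0$.

Slide the pair $(\phi,\phi+\Delta\phi)$ from $\phi=\phi_c$ in the direction of $-\Delta\phi$. Stop when its first member reaches the edge of the well or its second member reaches $\phi_c$. There $V(\phi+\Delta\phi)<V(\phi)$, so $M>0$, and $M$ has a zero in between. This zero is simple, because $M$ is a constant plus a sinusoid and takes both signs. Hence (C) holds. ∎

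As a check, take the example $\delta=2$, $\Omega=400$, $\Omega_1=21.32$ of Ref. [5]. The elementary integrals give $\Delta\phi\approx0.453$ and $W\approx4.55$. Equation (9) then gives $b_0\approx0.265$, in agreement with the value $0.2649$ reported there.

We turn to $\alpha=1$, the case that describes Eq. (1). Equation (6) reduces to $n=1-\cos^2\theta_*/\cos^2\theta$ and $d\phi=-d\theta$. Therefore

$$
\Delta\phi=2\theta_*,\qquad W=2\gamma_A(2\theta_*-\sin2\theta_*)>0,\qquad M(\phi)=2\gamma_A\sin2\theta_*\,\big[r\cos2(\phi+\theta_*)-1\big]. \tag{16}
$$

Since $r\cos2\phi_c=1$ and $\phi_c<\pi/4$, we have $M(\phi_c)<0$ for all $r>1$ and all $\theta_*$. *The single-pulse Šilnikov condition is never satisfied at $\delta=1$.*

However, $M$ always has the simple zero $\phi_-=\phi_c-\theta_*$, with $\phi_+=\phi_c+\theta_*$. By Eq. (10), $\phi_+$ lies in the well exactly when inequality (2) holds.

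In that case $\phi_-$ lies in the well too. Indeed, Eq. (9) gives $V(\phi_c+\varphi)>V(\phi_c-\varphi)$ for $\varphi>0$. Taking $\varphi=2\phi_c$ shows that $\phi_m<3\phi_c$. Hence $\theta_*<2\phi_c$, which means $\phi_->\phi_s$. Thus inequality (2) implies (C).

**Theorem 2.** *Let $\mathcal K$ be a compact set of pairs $(r,\theta_*)$, with $r>1$ and $0<\theta_*<\pi/2$, that satisfy inequality (2). Let $0<a<1$. There are $c,C>0$ with the following property. Whenever $(r,\theta_*)\in\mathcal K$ and*

$$
\frac CQ\le D\le Q^{-a},\qquad \omega_p^2=4+2D\tan^2\theta_*,\qquad H=\frac{r\omega_p}{Q},
$$

*the equations of motion (1) have a horseshoe on at least $c\sqrt{QD}$ symbols. Their topological entropy per unit of $t$ is at least $c\,Q^{-1}\ln(QD)$.*

*Proof.* In Lemma 1 we have

$$
\epsilon=\frac{D}{2\cos^2\theta_*},\qquad \nu=-2\cos^2\theta_*,\qquad \xi=\frac{\omega\cos^2\theta_*}{QD},
$$

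so $\theta_*$ agrees with the angle of Sec. III. Large $C$ makes $\xi$ small. It also forces $Q$ to be large, and hence $\epsilon$ to be small.

Choose $m>2/a$. Since $\xi\ge c/Q$, we get $R=O(Q^{-am})\le\xi^2$. The reduced system is therefore $\mu$-admissible, with $\mu$ as small as we wish.

Theorem 1 holds with uniform constants near each point of $\mathcal K$, and finitely many such neighborhoods cover $\mathcal K$. Finally, $\xi\,dT/dt=1/(4Q)$ converts the entropy bound. ∎

The symbols have a direct meaning. The resonators vibrate almost in phase, apart from brief pulses in which the vibration concentrates in one of them. The sign selects which resonator this is, and $k$ counts the slow modulation cycles between pulses.

Because $\arctan S<S$, inequality (2) holds for small $\theta_*$ at *every* $r>1$. Expanding it near $r=1$ gives $\theta_*<S/2$ to leading order, which is the frequency band

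$$
0<\omega_p-2<\tfrac14D\,(r-1). \tag{17}
$$

At the other extreme, inequality (2) holds for any given $\theta_*$ once $r$ is large enough.

An elementary energy estimate shows that the threshold $r=1$ cannot be lowered.

**Proposition.** *Fix $r=HQ/\omega_p\in[0,1)$. If $D$, $|\omega_p-2|$, and $1/Q$ are sufficiently small, every solution of Eq. (1) tends to zero.*

*Proof.* Put $\beta_j=k_j/(4Q)$, $s=\sin\omega_pt$, and

$$
\mathcal L=U+\sum_j\Big[\tfrac12\dot v_j^2+\tfrac12\omega_j^2v_j^2+\beta_j(1-rs)\,v_j\dot v_j\Big].
$$

For large $Q$ this is comparable to the energy. Equation (3) gives

$$
\frac{d\mathcal L}{dt}=-\sum_j\beta_j\Big[(1+rs)\dot v_j^2-r\omega_p\cos(\omega_pt)\,v_j\dot v_j+\omega_j^2(1-rs)v_j^2+(1-rs)\,v_j\partial_jU\Big]+O(Q^{-2})\,\mathcal L.
$$

At $\omega_p=2$ and $\omega_j=1$, the quadratic form in the bracket has eigenvalues $1\pm r>0$. Also $v_j\partial_jU\ge0$ and $\sum_jv_j\partial_jU=4U$. Hence $d\mathcal L/dt\le-c\,\mathcal L/Q$. ∎

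## VIII. SUMMARY

We have replaced the Šilnikov equality for a pair of parametrically driven resonators by the open condition (C). In the amplitude equations of Kenig, Tsarin, and Lifshitz, chaos at weak damping occurs on the whole interval $0<b\le b_0$ and somewhat beyond it.

In the original equations of motion, horseshoes exist throughout the explicit region (2), although the single-pulse Šilnikov mechanism is absent there. The number of symbols grows at least as $\sqrt{QD}$. Near the principal resonance, and in the limit of weak coupling and high $Q$, the least drive that permits chaos at some frequency is $HQ=2$. This coincides with the threshold of parametric oscillation.

Our constants $c$ and $C$ are not explicit. Whether a chaotic attractor accompanies these horseshoes remains open.
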